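# From Bertotti–Robinson to Double Kerr: All Vacuum Solutions Hidden in the Non-Aligned Type D Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several vacuum solutions have recently been obtained by removing the Maxwell field from a black hole in a Bertotti–Robinson background. We solve this problem for the whole Ovcharenko–Podolský class, with arbitrary rotation, acceleration, NUT parameter and charges. The field can be removed only on one explicit hypersurface of parameter space, and we give all the resulting vacuum metrics in closed form. They form a seven-parameter family that contains the static accelerating and the rotating non-accelerating examples obtained earlier from this class. Its generic members are exactly the double-Kerr–NUT solutions. In particular, a single hidden symmetry maps the generic double-Kerr–NUT spacetime to an electrovacuum of Petrov type D. The family includes accelerating, rotating black holes with no conical defects. We also prove the local inequivalence of the two rotating solutions of Ma and Lü, under maps that respect their commuting Killing vectors.

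## I. Introduction

Most exact black holes in General Relativity come from one of two sources. The first is algebraic speciality, which leads to the Plebański–Demiański family [1] and its separable coordinates. The second is the integrability of the stationary axisymmetric equations. It produces algebraically general multi-soliton spacetimes, of which the double-Kerr–NUT solution of Kramer and Neugebauer [2] is the standard example.

The first source has recently grown. Extending the work of Van den Bergh and Carminati [3], Ovcharenko and Podolský found a seven-parameter class of type D electrovacua with a non-aligned Maxwell field [4]. It describes accelerating, rotating and charged black holes in a Bertotti–Robinson background [5–8].

Some of these solutions can be *demagnetized*: a hidden symmetry removes the Maxwell field and leaves a non-trivial vacuum metric. Astorino did this for the Schwarzschild–Bertotti–Robinson black hole [9]. Barrientos, Cisterna, Díaz and Müller [10] included acceleration and obtained two static families, one by a Harrison transformation and one by an Inversion. Their accelerating Harrison metric retains a conical defect, and its vortex-like extension was given up to an unsolved twist equation.

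Ma and Lü then demagnetized two rotating, non-accelerating seeds. They obtained two three-parameter families, Solutions I and II, and gave perturbative evidence that these are inequivalent [11,12]. Weyl forms of the non-accelerating static metrics were studied in [13,14].

These constructions proceed one seed at a time. In the present work we treat the whole class and obtain the following results.

1. A necessary and sufficient condition for demagnetization along any combination of the two Killing vectors.
2. One closed formula for all the resulting vacuum metrics.
3. A correspondence, in both directions, between these metrics and the double-Kerr–NUT solutions.
4. A rotating extension of the metrics of [10] whose conical defects can be removed at non-zero acceleration.

The third result shows that generic demagnetized metrics are not locally new. It also gives the double-Kerr–NUT solution a type D partner, which to our knowledge has not been noticed. Its two-soliton precedent is Clément's map between the Kerr and Bertotti–Robinson spacetimes [15].

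Section II introduces the seed and the symmetries. Section III derives the four results, and Sec. IV summarizes them. Appendix A shows that the vacuum metric determines its seed and applies this to Solutions I and II. Appendix B contains the regularity analysis.

## II. Preliminaries

### A. The seed spacetime: the general non-aligned type D black hole

For real constants $a$ and $l$, define $N=r+i(l+ax)$, $\Sigma=|N|^2$ and

$$\theta^+=a\,d\tau+(r^2+l^2)\,d\sigma,\qquad \theta^-=d\tau-(2lx+ax^2)\,d\sigma .$$

Note that $\theta^+-a\theta^-=\Sigma\,d\sigma$. The seed is

$$g=\frac1{\Omega^2}\left[-\frac Q\Sigma(\theta^-)^2+\frac P\Sigma(\theta^+)^2+\Sigma\Big(\frac{dr^2}Q+\frac{dx^2}P\Big)\right],\qquad \mathcal A=\frac{\Omega_r\theta^+-i\Omega_x\theta^-}{N}-\Omega\,d\sigma, \tag{1}$$

with gauge potential $\mathrm{Re}\,\mathcal A$. Here $\Omega^2=W=\sum_{i,j=0}^2c_{ij}r^ix^j$, and

$$P(x)=\Omega^3\Omega_{rr}=\tfrac12WW_{rr}-\tfrac14W_r^2,\qquad Q(r)=-\Omega^3\Omega_{xx}=\tfrac14W_x^2-\tfrac12WW_{xx}. \tag{2}$$

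We assume that neither quartic vanishes identically. The real coefficients $c_{ij}$ obey one constraint,

$$c_{02}+a^2c_{20}-al\,c_{21}+l^2c_{22}=0. \tag{3}$$

We take from [4] the result that (1)–(3) solve the Einstein–Maxwell equations. For $a=1$, $l=0$ they are Eqs. (3), (23), (35), (56) and (59)–(61) of that paper, up to constant rescalings. The discriminant form (2) also appears in [8]. Any $a\neq0$ follows by an affine change of $x$, and $a=0$ follows by continuity.

The field equations are algebraic identities in the $c_{ij}$, so they do not depend on the normalizations chosen in [4] or on the signs of $P$ and $Q$. The seed is Lorentzian for $P,Q>0$. Our formulas also hold for $P,Q<0$, where the overall sign of the metric must be reversed.

Differentiating (1) gives

$$\mathcal F=d\mathcal A=\Big(\frac{\Omega_{rx}}N-\frac{\Omega_x+ia\Omega_r}{N^2}\Big)Z_1+\frac{Z_2}{N\Omega^3}, \tag{4}$$

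$$Z_1=dx\wedge\theta^+-i\,dr\wedge\theta^-,\qquad Z_2=P\,dr\wedge\theta^++iQ\,dx\wedge\theta^- .$$

In the orthonormal frame along $(\theta^-,dr,dx,\theta^+)$ one has $Z_1\propto e^{23}+ie^{01}$ and $Z_2\propto e^{31}+ie^{02}$. Both forms are therefore self-dual. We write $H^+$ for the self-dual two-form whose real part is $H$.

### B. The hidden symmetries

Let $\xi$ be a Killing vector with $f=g(\xi,\xi)\neq0$. Write $g=f\vartheta^2+\gamma/f$, where $\vartheta=\xi^\flat/f$ and $\gamma$ is a three-metric. The Ernst potentials are defined by

$$\Phi=\mathcal A(\xi),\qquad d\mathcal E=\iota_\xi\big[(d\xi^\flat)^++2\bar\Phi\mathcal F\big],\qquad \mathrm{Re}\,\mathcal E=-f-|\Phi|^2. \tag{5}$$

Together with $\gamma$, they determine the solution through

$$\mathcal F=d\Phi\wedge\vartheta+\frac if\star d\Phi,\qquad f^2d\vartheta=\star\,\mathrm{Im}\,(d\mathcal E+2\bar\Phi\,d\Phi), \tag{6}$$

where $\star$ is the suitably oriented Hodge operator of $\gamma$.

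The group $SU(2,1)$ maps solutions to solutions at fixed $\gamma$ [16,17]. It acts projectively on $(U_0,U_1,U_2)=(1,\mathcal E,\Phi)$ and preserves the Hermitian form $\mathrm{Re}(\bar U_0U_1)+|U_2|^2$. It contains the Harrison, Ehlers and Inversion maps. We say that a solution can be demagnetized along $\xi$ if some element of this group makes $\Phi$ vanish.

## III. Vacuum solutions

### A. The Ernst potentials of the seed

Take $\xi=u\,\partial_\tau+v\,\partial_\sigma$, and set $\kappa(r)=\theta^+(\xi)$ and $\lambda(x)=\theta^-(\xi)$. Then

$$f=\frac{P\kappa^2-Q\lambda^2}{W\Sigma},\qquad N\Phi=\mathcal D\Omega,\qquad \mathcal D=D_\kappa-iD_\lambda, \tag{7}$$

where $D_\kappa=\kappa\,\partial_r-\tfrac12\kappa'$ and $D_\lambda=\lambda\,\partial_x-\tfrac12\lambda'$.

The calculation is shortest if $W$ is viewed as a quadratic form. Equip $\mathbb R^4$ with the scalar product of signature $(2,2)$

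$$\langle V,V'\rangle=V_0V_3'+V_3V_0'-V_1V_2'-V_2V_1', \tag{8}$$

extended bilinearly to $\mathbb C^4$. The vector $X=(1,r,x,rx)$ is null. There is a unique traceless self-adjoint matrix $M$ with

$$W=\langle X,MX\rangle .$$

Tracelessness means that $c_{11}$ is shared equally between the $X_0X_3$ and $X_1X_2$ terms, so that $\langle X_r,MX_x\rangle=W_{rx}/4$.

Introduce the constant vectors

$$n=(0,-ia,-1,il),\qquad s=u\,s_\tau+v\,s_\sigma=(v,ivl,0,iu). \tag{9}$$

They satisfy $\langle n,X\rangle=N$ and $\langle n,\bar n\rangle=\langle s,\bar n\rangle=\langle s,\bar s\rangle=0$. The constraint (3) reads

$$\langle n,M\bar n\rangle=0. \tag{10}$$

Applying $\mathcal D=\kappa\partial_r-i\lambda\partial_x-vN$ to the four components of $X$ gives

$$\mathcal DX=N(\nu\,n-s),\qquad \nu=\frac{\langle s,X\rangle}N=\frac{i\lambda}N+vx. \tag{11}$$

By (2),

$$(D_\kappa\Omega)^2+\frac{P\kappa^2}W=\tfrac12\kappa^2W_{rr}-\tfrac12\kappa\kappa'W_r+\tfrac14\kappa'^2W=\langle D_\kappa X,MD_\kappa X\rangle .$$

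The same identity holds with $(\kappa,P,r)$ replaced by $(\lambda,-Q,x)$. Their sum is $\Sigma(f+|\Phi|^2)=\langle\mathcal DX,M\overline{\mathcal DX}\rangle$. Using (10) and (11), we obtain

$$f+|\Phi|^2=K-2\,\mathrm{Re}(\mu\nu),\qquad K=\langle s,M\bar s\rangle,\qquad \mu=\langle n,M\bar s\rangle. \tag{12}$$

It remains to find the imaginary part of $\mathcal E$. Since $\xi^\flat=(P\kappa\,\theta^+-Q\lambda\,\theta^-)/(W\Sigma)$, the form $(d\xi^\flat)^+$ is a combination of $Z_1$ and $Z_2$. Its $Z_2$ coefficient is

$$\frac1\Sigma\left[\Big(\frac\kappa W\Big)_r+i\Big(\frac\lambda W\Big)_x\right]=-\frac{2\bar\Phi}{N\Omega^3}.$$

Comparison with (4) shows that $\mathcal G=(d\xi^\flat)^++2\bar\Phi\mathcal F$ is a multiple of $Z_1$.

Now $Z_1/N^2=d(i\theta^-/N+x\,d\sigma)$, and hence $\iota_\xi Z_1/N^2=-d\nu$. By (12), the form $\mathcal G+2\mu Z_1/N^2=\varepsilon Z_1$ satisfies

$$0=\mathrm{Re}\,(\varepsilon\,\iota_\xi Z_1)=\mathrm{Re}\,[\varepsilon\,(i\lambda\,dr-\kappa\,dx)].$$

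This forces $\varepsilon=0$ where $\kappa\lambda\neq0$. By continuity and linearity in $\xi$, it vanishes in all cases. Therefore

$$\mathcal E=-K+2\mu\nu. \tag{13}$$

### B. The general demagnetized black hole

Demagnetization requires a linear relation with constant coefficients among $1$, $\mathcal E$ and $\Phi$. By (13), $\mathcal E$ is rational in $(r,x)$, whereas $\Phi$ is $\Omega$ times a rational function. The function $\Omega$ is not rational, since otherwise it would be linear in $r$ and $P$ would vanish. Also, $\Phi$ is not constant, because $\mathcal F\neq0$.

The relation therefore cannot involve $\Phi$, and $\mathcal E$ must be constant. Since $\nu$ is not constant, this means $\mu=0$.

When $\mu=0$, the vectors $(1,\mathcal E,\Phi)$ span a plane on which the Hermitian form is $\mathrm{diag}(-K,1)$. The vacuum plane $U_2=0$ has signature $(1,1)$. By Witt's theorem, the two planes are related by the group exactly when $K>0$. We conclude:

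> *The seed can be demagnetized along $\xi$ if and only if $\mu=0$ and $K>0$.*

By (12), the inequality is automatic if $\mu=0$ and $\xi$ is spacelike somewhere.

We next ask when such a Killing vector exists. The vectors $n,s_\tau,s_\sigma$ form a basis of $\bar n^\perp$. Hence (10) gives $Mn=b_0n-b_1s_\tau-b_2s_\sigma$ for some complex constants. Since $\langle s_\tau,\bar s_\sigma\rangle=i$,

$$\mu=i(b_2u-b_1v),\qquad \langle n,M^2\bar n\rangle=-2\,\mathrm{Im}(b_1\bar b_2).$$

A real $\xi\neq0$ with $\mu=0$ therefore exists if and only if

$$\langle n,M^2\bar n\rangle=0. \tag{14}$$

It is unique up to scale, unless $\mu$ vanishes for every $\xi$. In the examples below this exception is the massless background. For $l=0$, which covers all $a\ne0$ after a shift of $x$, the formulas read

$$2\mu=-(vc_{01}+auc_{21})+i(uc_{12}-avc_{10}),\qquad K=v^2c_{00}+u^2c_{22},$$

and (14) becomes

$$c_{01}c_{12}+a^2c_{10}c_{21}=0. \tag{15}$$

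A generic seed thus cannot be demagnetized along any of these Killing vectors.

Suppose now that $\mu=0$, and scale $\xi$ so that $K=1$. For an arbitrary angle $\chi$, define

$$\zeta=e^{i\chi}\Phi,\qquad L=|1+\zeta|^2,\qquad A=\mathrm{Re}(e^{i\chi}\mathcal A),\qquad \beta=\xi^\flat-2A .$$

Then $f=1-|\zeta|^2$. The map $(1,-1,\zeta)\mapsto(1+\zeta,\zeta-1,0)$ preserves the Hermitian form, so it gives the vacuum potential

$$\hat{\mathcal E}=\frac{\zeta-1}{\zeta+1},\qquad \hat f=\frac fL. \tag{16}$$

Any other vacuum in the orbit differs from this one by the group $SL(2,\mathbb R)$ acting on $\hat{\mathcal E}$. Each of its elements is a change of $\chi$ followed by $\hat{\mathcal E}\mapsto k_1\hat{\mathcal E}+ik_2$, with $k_1>0$ and $k_2$ real. The last step only rescales the metric.

The twist equation can be solved without integration. Put

$$\hat\vartheta=L\vartheta+\beta=2(1+\mathrm{Re}\,\zeta)\,\vartheta-2A .$$

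Equations (6) give $f^2d\vartheta=2\star\mathrm{Im}(\bar\zeta\,d\zeta)$ and $dA=d\,\mathrm{Re}\,\zeta\wedge\vartheta-f^{-1}\star\mathrm{Im}\,d\zeta$. Hence

$$d\hat\vartheta=\frac2{f^2}\star\mathrm{Im}\big[(1+\bar\zeta)^2d\zeta\big]=\frac1{\hat f^2}\star\mathrm{Im}\,d\hat{\mathcal E},$$

which is the required equation, for the Killing vector $\xi/2$. Expanding $\hat g=\hat f\hat\vartheta^2+\gamma/\hat f$ gives

$$\boxed{\;\hat g=L\,g+2\,\xi^\flat\beta+\frac fL\,\beta^2\;} \tag{17}$$

where products of one-forms are symmetrized. Equivalently, one multiplies (1) by $L$ and replaces $\theta^+\to\theta^++\kappa\beta/L$ and $\theta^-\to\theta^-+\lambda\beta/L$.

> *Up to local isometry and a constant factor, the metrics (17) are all the vacuum solutions obtainable by demagnetizing (1) along a combination of $\partial_\tau$ and $\partial_\sigma$.*

The family has seven parameters: the seven of the seed, minus the condition (14), plus $\chi$. Appendix A shows that they are essential.

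Solutions I and II of [11,12] have $l=0$ and $\chi\in\{0,\pi\}$, with $(u,v)\propto(0,1)$ and $(u,v)\propto(-a,1)$ respectively. For these values, $L\Sigma/W$ reproduces the functions $\mathbb L_1$ and $\mathbb L_2$ of [12] up to constants. The shift $\chi\to\chi+\pi$ is the exchange of branches $\Omega\to-\Omega$ observed there.

### C. The double-Kerr–NUT form

We first recall the solution of [2] in determinant form [17,18]. Choose four distinct poles $z_k$, real or in conjugate pairs, and write $z_{k'}=\bar z_k$. Choose constants $q_k$ with $q_k\bar q_{k'}=1$. In Weyl coordinates $(\rho,z)$, the Ernst potential is $(\zeta-1)/(\zeta+1)$, where

$$\zeta=\frac{\det(1,\,z_k,\,z_kq_kR_k,\,q_kR_k)}{\det(1,\,z_k,\,z_k^2,\,q_kR_k)},\qquad R_k^2=\rho^2+(z-z_k)^2,\qquad R_{k'}=\bar R_k. \tag{18}$$

The index $k$ labels the rows.

Let $\Pi_k=\prod_{j\neq k}(z_k-z_j)$, so that $\sum_kz_k^j/\Pi_k=\delta_{j3}$ for $0\le j\le3$. Multiplying both matrices on the left by $(z_k^j/\Pi_k)$ turns (18) into

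$$\zeta=\frac{\Gamma_0\Gamma_2-\Gamma_1^2}{\Gamma_0},\qquad \Gamma_j=\sum_k\frac{z_k^j\,q_kR_k}{\Pi_k}. \tag{19}$$

We now bring (16) to this form. Assume that $\mu$ does not vanish for every Killing vector, and that $M$ has distinct eigenvalues $z_k$. The second condition is equivalent to $Q$ having four distinct roots on the projective line. Indeed, both statements say that the curve $W=0$, an intersection of two quadrics, is smooth [19].

**Weyl coordinates.** Define

$$\rho=\frac{\sqrt{PQ}}W,\qquad z=\frac{W_rW_x-WW_{rx}}{4W},\qquad Y=\frac X\Omega .$$

The determinant of the Killing block is $-\rho^2$ for $g$ and $-4\rho^2$ for $\hat g$. We have $\langle Y,Y\rangle=0$ and $\langle Y,MY\rangle=1$. For any number $w$, Eq. (2) gives

$$\langle dY,(w-M)\,dY\rangle=-\frac{P\,dr^2-Q\,dx^2+2W(w-z)\,dr\,dx}{W^2}. \tag{20}$$

Consider the form $\langle\cdot,(w-M)\cdot\rangle$ on $Y^\perp=\mathrm{span}(Y,Y_r,Y_x)$. The vector $Y$ is orthogonal to $Y_r$ and $Y_x$ for this form, so by (20) the Gram determinant is $[(w-z)^2+\rho^2]/W^2$.

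By Cramer's rule, this determinant equals $\Pi(w)\langle Y,(w-M)^{-1}Y\rangle$ times a factor independent of $w$, where $\Pi(w)=\det(w-M)$. Comparing leading coefficients gives

$$\Pi(w)\,\langle Y,(w-M)^{-1}Y\rangle=(w-z)^2+\rho^2 .$$

Normalize the eigenvectors of $M$ by $\langle e_k,e_k\rangle=\Pi_k$, and set $w=z_k$. Then

$$R_k:=\langle e_k,Y\rangle\quad\text{satisfies}\quad R_k^2=\rho^2+(z-z_k)^2. \tag{21}$$

For real $z_k$ the right-hand side is positive, so $e_k$ is real. For a conjugate pair we choose $e_{k'}=\bar e_k$.

To check that $z$ is the harmonic conjugate of $\rho$, evaluate (20) at $w=z+i\rho$, taking $P,Q>0$. The right-hand side is $-\rho^2(dr/\sqrt Q+i\,dx/\sqrt P)^2$. Since $R_k^2=(z_k-w)(z_k-\bar w)$, the left-hand side is

$$\sum_k\frac{(w-z_k)(dR_k)^2}{\Pi_k}=-\frac{\rho^2\,d\bar w^2}{\Pi(\bar w)} .$$

Taking moduli gives

$$\frac{dr^2}{|Q|}+\frac{dx^2}{|P|}=\frac{d\rho^2+dz^2}{|R_1R_2R_3R_4|},$$

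and the same computation gives this for $P,Q<0$. Thus $(\rho,z)$ are Weyl coordinates for $\hat g$.

**The potential.** The condition $\mu=0$ says that $(b_1,b_2)=b\,(u,v)$ with $b\neq0$. In other words,

$$Mn=b_0n-b\,s. \tag{22}$$

Equations (7) and (11) give

$$\Phi=\frac{\langle s,Y\rangle\langle n,MY\rangle-\langle n,Y\rangle\langle s,MY\rangle}{\langle n,Y\rangle}.$$

When $s$ is eliminated with (22), the terms in $b_0$ cancel:

$$\Phi=\frac{\langle n,Y\rangle\langle n,M^2Y\rangle-\langle n,MY\rangle^2}{b\,\langle n,Y\rangle}.$$

Expanding in the basis $e_k$ shows that $\zeta=e^{i\chi}\Phi$ is exactly (19), with

$$q_k=\frac{e^{i\chi}\langle e_k,n\rangle}b. \tag{23}$$

**The reality conditions.** Equations (10), (14) and (22) give

$$\langle n,M^j\bar n\rangle=|b|^2K\,\delta_{j3},\qquad 0\le j\le3. \tag{24}$$

This is a Vandermonde system for the products $\langle e_k,n\rangle\langle e_k,\bar n\rangle$. Its unique solution is that all four equal $|b|^2K$. With $K=1$, this says $q_k\bar q_{k'}=1$.

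**The converse.** Start from any data $(z_k,q_k)$, translated so that $\sum z_k=0$. On the real space $\{V\in\mathbb C^4:V_{k'}=\bar V_k\}$, define

$$\langle V,V'\rangle=\sum_k\frac{V_kV_k'}{\Pi_k}.$$

Its signature is $(2,2)$: each conjugate pair contributes $(1,1)$, and the signs of $\Pi_k$ alternate along the real poles.

Set $M=\mathrm{diag}(z_k)$, $Y=(R_k)$ and $n=b_*(q_k)$, with $b_*\neq0$. Then $\langle Y,Y\rangle=0$ and $\langle Y,MY\rangle=1$. Since $\bar n=\bar b_*(1/q_k)$, we also have $\langle n,M^j\bar n\rangle=|b_*|^2\delta_{j3}$ for $j\le3$.

Choose the phase of $b_*$ so that $\langle n,n\rangle=-2ia$ with $a$ real. Then $\mathrm{Re}\,n$ and $\mathrm{Im}\,n$ are null vectors with product $-a$. There are three cases.

- If $a\neq0$, take $E_2=-\mathrm{Re}\,n$, $E_1=-\mathrm{Im}\,n/a$ and $l=0$.
- If $a=0$ and the two vectors are independent, take $E_2=-\mathrm{Re}\,n$, $E_3=\mathrm{Im}\,n$ and $l=1$.
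- If they are dependent, choose the phase so that $n$ is real, and take $E_2=-n$ and $l=0$.

In each case Witt's theorem completes these vectors to a basis $E_0,\dots,E_3$ in which (8) and (9) hold. On a dense open set, the null vector $Y$ is then $X/\Omega$. This defines $(r,x)$, with $\Omega^2=\langle X,MX\rangle$.

The identity for $j=1$ is the constraint (3), so we have a seed. The identity for $j=2$ is (14). The identity for $j=3$ gives $|b|^2K=|b_*|^2$, so $K>0$ and $b\ne0$. After setting $K=1$ and $e^{i\chi}=b/b_*$, Eq. (23) returns the given $q_k$.

Finally, $PQ=\rho^2W^2>0$. If $l=0$, the exchange $E_0\leftrightarrow E_3$ sends $(r,x)$ to $(1/x,1/r)$ and reverses the common sign of $P$ and $Q$. We may then take both positive. We have proved the following statement.

> *If $Q$ has distinct roots and $\mu\not\equiv0$, the metric (17) is a double-Kerr–NUT solution whose poles are the eigenvalues of $M$. Conversely, every double-Kerr–NUT potential with distinct poles arises in this way. Whenever $\sum_kq_k^2/\Pi_k\neq0$, the seed can be taken to be a Lorentzian type D electrovacuum.*

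As an example, the accelerating seed used in [10] has $a=l=0$ and

$$W=(1-\alpha rx)^2+B^2\big[r^2(1-2\alpha mx+B^2m^2x^2-x^2)+2mrx^2\big].$$

With $y=w-\alpha/2$, one finds

$$\det(w-M)=(y^2-m^2B^4)(y^2+2\alpha y+B^2).$$

Up to an affine map, the poles are $\pm m$ and $(-\alpha\pm\sqrt{\alpha^2-B^2})/B^2$. For $\alpha^2<B^2$ the second pair is complex and produces a branch ring in Weyl coordinates. This is consistent with the annulus found at $\alpha=0$ in [13].

### D. Accelerating Kerr black holes without conical defects

We now write out the subfamily with $l=0$ in which $\xi$ generates rotations about both halves of the axis. It has five parameters $(m,a,\alpha,B,\chi)$. Define

$$h=\frac{2mB^2}{1+a^2\alpha^2},\qquad \Delta_2=1-3B^2m^2,\qquad \Delta_0=a^2(\Delta_2+2mh),$$

$$\Delta=\Delta_2r^2-2mr+\Delta_0,\qquad C=D_0+D_1r,\qquad D_0=1+a^2\alpha hx,\qquad D_1=h-\alpha x,$$

and take

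$$\Omega^2=C^2+B^2(1-x^2)\Delta. \tag{25}$$

The coefficients satisfy $c_{02}=-a^2c_{20}$, $c_{10}=c_{12}$ and $c_{01}=-a^2c_{21}$. Hence (3) holds, and $\mu=0$ for $(u,v)=(a,1)$, with $K=(1+a^2\alpha^2)(1+a^2h^2)$.

The quartics are $P=B^2\mathcal P$ and $Q=B^2\mathcal Q$, where $\mathcal P=(1-x^2)\,\mathcal U$ and

$$\mathcal U=\Delta_2D_0^2+2mD_0D_1+\Delta_0D_1^2+B^2(\Delta_0\Delta_2-m^2)(1-x^2),$$

$$\mathcal Q=\Delta\left[(1+hr)^2-\alpha^2(r-a^2h)^2+B^2\Delta\right].$$

Put $\sigma=\varphi/B^2$ and $\tau=(a\varphi-t)/B^2$, multiply (17) by $B^2$, and shift the origin of $\chi$. The vacuum metric becomes

$$ds^2=\frac L{\Omega^2}\left[-\frac{\mathcal Q}\Sigma\big(dt-a(1-x^2)\varpi\big)^2+\frac{\mathcal P}\Sigma\big(a\,dt-(r^2+a^2)\varpi\big)^2+\Sigma\Big(\frac{dr^2}{\mathcal Q}+\frac{dx^2}{\mathcal P}\Big)\right], \tag{26}$$

where $L=|1+\zeta|^2$, $\varpi=(2\,d\varphi+\psi\,dt)/L$, and

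$$\zeta=c\left[\Omega-\frac{(r^2+a^2)\Omega_r-ia(1-x^2)\Omega_x}{r+iax}\right],\qquad c=\frac{e^{i\chi}}{(1-ia\alpha)\sqrt{1+a^2h^2}},$$

$$\psi=\frac{aB^2\big[(1-x^2)\mathcal Q-(r^2+a^2)\mathcal P\big]}{K\,\Omega^2\Sigma}+2\,\mathrm{Re}\,\frac{c\,(i\Omega_x-a\Omega_r)}{r+iax}.$$

Only $B^2$ appears, and it may have either sign. At $B=0$ the metric is the accelerating Kerr solution.

At $a=0$, the seed (25) is that of [10], whose radial coordinate is $r/(1+B^2mr)$. Up to constant rescalings, $\chi=0$ gives their Harrison metric and $\chi=\pi$ gives their Inversion metric. The other values of $\chi$ give their vortex-like extension, with the twist equation now solved by $\psi=-2\sin\chi\,\Omega_x/r$.

On the half-axes $x=\pm1$ we have $\Omega=C$. Therefore

$$\zeta=c\,(D_0\pm iaD_1)=e^{i(\chi\pm\delta)},\qquad \tan\delta=ah .$$

Both $\hat g_{\varphi\varphi}$ and $\hat g_{t\varphi}$ are $O(1-x^2)$, so there is no Misner string. With $\mathcal U_\pm=\mathcal U(\pm1)$, the half-axis $x=\pm1$ is regular when $\varphi$ has period

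$$\frac{4\pi}{\mathcal U_\pm}\cos^2\frac{\chi\pm\delta}2 .$$

For $a=0$ the two periods agree only if $\alpha m=0$, which is the obstruction met in [10]. With rotation, they agree exactly when

$$\tan\frac\chi2\,\tan\frac\delta2=\left(\frac{\sqrt{\mathcal U_-}-\sqrt{\mathcal U_+}}{\sqrt{\mathcal U_-}+\sqrt{\mathcal U_+}}\right)^{\pm1}. \tag{27}$$

> *If $amB\neq0$ and $\mathcal U_\pm>0$, exactly two values of $\chi$ modulo $2\pi$ remove both conical defects.*

The force that replaces the string is the spin–swirl interaction, which Astorino used to balance the rotating C-metric [20].

Appendix B shows that, for $0<|a|<m$ and small $\alpha$ and $B$, these balanced black holes have a regular horizon and a smooth exterior region without closed timelike curves. For $B^2<0$ this region is bounded only by the axis and by Killing horizons, and it has one end, at infinite distance. The solution then describes a spinning black hole held off-centre in a bubble of nothing. Static black holes and Kerr black holes in such bubbles were constructed in [21,22], and the static continuation $B\to iB$ is discussed in [14].

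## IV. Final remarks

We have determined all the vacuum metrics that a hidden symmetry can produce from the non-aligned type D class. The seeds that admit such a map form the part of the hypersurface (14) on which $K>0$, and the resulting metrics are given by (17). The Harrison and Inversion constructions are two points on the circle parametrized by $\chi$.

The correspondence with the double-Kerr–NUT solution is useful in both directions. It assigns four poles and four constants to each generic demagnetized black hole, so different constructions can be compared by linear algebra. It also expresses the double-Kerr–NUT metric through a single square root $\Omega$, in place of the four $R_k$. Moreover, (17) gives $\hat g^{-1}=g^{-1}/L$ on covectors that annihilate $\xi$. Null geodesics orthogonal to $\xi$ therefore separate in $(r,x)$, as they do in the seed.

The scope of these results has three limits.

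- The classification concerns one reduction, along a combination of $\partial_\tau$ and $\partial_\sigma$. It does not cover compositions of symmetries attached to different Killing vectors.
- Formula (17) remains valid when poles coincide, but we have not worked out the corresponding confluent form of (18).
- For $B^2>0$, the regular region of Appendix B is not complete. We make no claim about singularities in its extension.

## Appendix A: The vacuum metric determines its seed

Let $\hat g$ and $\hat g'$ be two metrics (17), with $P,Q>0$, whose quartics have distinct roots. Suppose that a local homothety maps one to the other and respects the planes spanned by $\partial_\tau$ and $\partial_\sigma$. We show that it relates the seeds and their vectors $\xi$.

The two sets of Weyl coordinates are related by an affine map. By (21), both Killing blocks are algebraic functions of $w=z+i\rho$ and $\tilde w=z-i\rho$. Their relation therefore survives analytic continuation. Below, a bar denotes the continuation of the conjugate function.

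Let $w\to\infty$ at a fixed generic $\tilde w$. Then $R_k^2\sim w(\tilde w-z_k)$. In each metric, $(r,x)$ thus approaches a generic point of the smooth curve $W=0$.

On this curve $4P=-W_r^2$ and $4Q=W_x^2$. Smoothness implies $P\neq0$ at the four points where $Q=0$. A non-zero quadratic $\kappa$ cannot vanish at all four. Hence $P\kappa^2-Q\lambda^2$ does not vanish identically on the curve. If $\kappa\equiv0$, the same argument applies with $\lambda$.

It follows that $f=1-\zeta\bar\zeta$ grows as $\Omega^{-2}$. Since $\zeta$ and $\bar\zeta$ are each $O(\Omega^{-1})$, both diverge at that rate. For any Killing vector $\eta$ in the plane, (16) and (17) then give

$$\hat{\mathcal E}\to1,\qquad \hat g(\xi,\xi)\to-4,\qquad \hat g(\xi,\eta)=\frac2L\big[(L+f)\,\xi^\flat(\eta)-2fA(\eta)\big]=O(\Omega^{-1}).$$

The determinant of the Killing block grows as $\Omega^{-4}$. So $\hat g(\eta,\eta)$ diverges unless $\eta\propto\xi$, and consequently $\xi'\propto\xi$.

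The Ernst potentials therefore agree up to conjugation and a map $\hat{\mathcal E}\mapsto k_1\hat{\mathcal E}+ik_2$. Their common limit gives $k_1=1$ and $k_2=0$. Thus $\zeta'$ equals $\zeta$ or $\bar\zeta$, and $\gamma'\propto\gamma$. By (6), the seeds are locally homothetic, with $\xi'\propto\xi$.

Now suppose that the seeds are not conformally flat. A homothety between them preserves the two principal planes of the Weyl tensor, so $r'=r'(r)$ and $x'=x'(x)$. Comparing the metrics and separating variables gives $dr'^2/Q'\propto dr^2/Q$.

The ratio $P\kappa^2/(Q\lambda^2)$ compares the norms of the projections of $\xi$ on the two principal planes, so it is also preserved. Hence $\kappa^2/Q$, regarded as an elliptic function of $\int dr/\sqrt Q$, is invariant up to affine changes of its argument and a constant factor.

For Solution I of [11,12], $\kappa\propto r^2$ and $Q(0)\propto a^2\neq0$, so this function has zeros of order four. For Solution II, $\kappa\propto r^2-a^2$, and all its zeros have order two.

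> *When both have non-zero mass and rotation and their quartics have distinct roots, Solutions I and II are not related by any local homothety that respects the two Killing vectors, whatever the values of their parameters.*

## Appendix B: Regularity of the balanced black holes

Fix $0<|a|<m$. Take $B^2\neq0$ and $\alpha$ sufficiently small, and impose (27). Let $r_+$ be the larger root of $\Delta$, and let $G=B^2g$ be the rescaled seed metric.

**Causality.** As $B,\alpha\to0$, we have $\mathcal U\to1$ uniformly in $x$. Likewise, $a^2\mathcal Q/(r^2+a^2)^2$ converges uniformly on $r\geq0$ to its Kerr value, which is smaller than $1/2$ for $r\ge r_+>|a|$. Therefore, off the axis and wherever $W>0$,

$$G_{\varphi\varphi}=\frac{(1-x^2)\big[(r^2+a^2)^2\,\mathcal U-a^2(1-x^2)\mathcal Q\big]}{W\Sigma}>0 .$$

Since $|\zeta|^2=1-B^2G_{\varphi\varphi}/K$, we have $L>0$ off the axis. On the axis $L>0$ as well: by (27), vanishing on one half would imply vanishing on both, which is impossible for $\delta\neq0$.

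Thus $\hat g_{\varphi\varphi}=4G_{\varphi\varphi}/L>0$ off the axis. Where $\mathcal Q>0$, the Killing block has negative determinant, so $t$ is a time function and there are no closed timelike curves. The components of (26) are analytic in $(r,x)$ away from the usual poles of $\hat g_{rr}$ and $\hat g_{xx}$. Together with the period fixed in Sec. III D, this makes the axis smooth.

**Horizons.** At a simple root of $\mathcal Q$, the function $\Omega$ is linear in $x$ wherever it is non-zero. The generator $\eta$ of the seed horizon obeys $\theta^+(\eta)=0$. Equation (1) then shows that $\mathcal A(\eta)$ is constant on the horizon.

A gauge transformation depending only on $r$ therefore makes $\mathcal A$ regular in ingoing Kerr-type coordinates. This changes (17) only by a flow along $\xi$. Since (17) is tensorial and $L>0$, the vacuum metric extends smoothly across the root. That surface is a Killing horizon generated by $\eta+A(\eta)\,\xi$.

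**The case $B^2>0$.** Write $C=C_0(r)+C_1(r)\,x$, so that

$$\mathcal Q=\Delta\,(C_0^2-C_1^2+B^2\Delta).$$

Let $r_1\le\infty$ be the first zero of $C_0^2-C_1^2$ beyond $r_+$. On $r_+\le r<r_1$ we have $C>0$ and $W>0$, and $\mathcal Q>0$ outside the horizon. The metric is smooth throughout this region.

**The case $B^2<0$.** The second factor of $\mathcal Q$ is positive at $r_+$ and has a negative leading coefficient. It therefore has a simple root $r_c>r_+$. On $[r_+,r_c]$ we have $C_0^2-C_1^2>0$, so $C>0$.

As a quadratic in $x$, the function $W$ has discriminant $4B^2\mathcal Q$. This is negative for $r_+<r<r_c$, so $W>0$ there. At the two ends, $W=C^2>0$ for $r=r_+$ and $W=(C_0x+C_1)^2$ for $r=r_c$. Thus $W$ vanishes at exactly one point of the closed rectangle, namely $(r_c,x_0)$ with $x_0=-C_1/C_0\in(-1,1)$.

At that point $W_r^2=-4B^2\mathcal P\neq0$. With $y^2=r_c-r$, the function $W$ is therefore comparable to $y^2+(x-x_0)^2$, and $L$ is comparable to $1/W$. The orbit-space metric is then comparable to

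$$\frac{dy^2+dx^2}{\big[y^2+(x-x_0)^2\big]^2}.$$

The point lies at infinite distance, and $\hat g_{\varphi\varphi}\to4K/|B^2|$ as it is approached. It is an end with a circle of finite size, and it separates $r=r_c$ into two acceleration horizons. The rest of the boundary consists of the black hole horizon and the two regular half-axes.
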